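\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Sf}{\mathcal{S}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Characterization of critical fractional Hardy inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize all Hardy weights, and all critical ones, for Sobolev--Bregman
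forms with a measurable jump kernel. We apply this to homogeneous kernels in
every dimension and find the sharp Hardy constant of the Servadei--Valdinoci
form of a half-space in high dimensions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $1<p<\infty$, $q:=p/(p-1)$, and $a^{\langle r\rangle}:=|a|^r\sign a$.
A symmetric kernel $k\ge0$ defines the nonlocal operator
$Lf(x):=\mathrm{p.v.}\int(f(x)-f(y))k(x,y)\,dy$ and the Sobolev--Bregman form
\begin{equation}\label{e.form}
\E_p[u]:=\frac12\iint\big(u(x)-u(y)\big)
\big(u(x)^{\langle p-1\rangle}-u(y)^{\langle p-1\rangle}\big)k(x,y)\,dx\,dy .
\end{equation}
The model case is $L=(-\Delta)^{\alpha/2}$ on $\R^d$, where $0<\alpha<2$ and
\[
k(x,y)=\mathcal A_{d,\alpha}|x-y|^{-d-\alpha},\qquad
\mathcal A_{d,\alpha}:=\frac{2^\alpha\Gamma((d+\alpha)/2)}{\pi^{d/2}|\Gamma(-\alpha/2)|}.
\]
A \emph{Hardy weight} is a function $w$ with $\E_p[u]\ge\int|u|^pw$ for all test
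functions $u$. It is \emph{critical} if no larger function has this property.
Hardy weights are usually produced from positive functions $h$ by the formula
\begin{equation}\label{e.formal}
W_h=\frac1q\,\frac{Lh^{1/p}}{h^{1/p}}+\frac1p\,\frac{Lh^{1/q}}{h^{1/q}}
\end{equation}
and a \emph{ground state representation}; see Bogdan, Jakubowski, Lenczewska, and
Pietruska-Pa{\l}uba \cite{BJLP} and Kijaczko and Lenczewska \cite{KL}, who found
sharp constants in this way.

Criticality was taken up by Bogdan, Dyda, and Szczukiewicz \cite{BDS}. They
consider kernels on the real line that are homogeneous of degree $-1-\alpha$ and
bounded by a multiple of $|x-y|^{-1-\alpha}$. Their main theorems give the ground
state representation for $h=|x|^\beta(\one_{x>0}+s\one_{x<0})$ and the criticality
of $W_h$ for $\beta=\alpha-1$. If the two half-lines interact, then one value of $s$
\emph{balances} the weight, that is, gives $W_h=D|x|^{-\alpha}$. Other classes of
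kernels and higher dimensions are proposed in \cite{BDS} for further study. Since
then, Bogdan, Gupta, Kaleta, and Szczukiewicz \cite{BGKS} have obtained the
representation on countable spaces and proved criticality for a family of weights
on $\mathbb N$ and another on $\mathbb Z$. The criticality results of both papers
are sufficient conditions for particular functions $h$.

Our \emph{main goal} is to describe all the critical weights. We allow any symmetric
measurable kernel with the usual L\'evy integrability, on any locally compact
separable metric space. No homogeneity, pointwise bound, or regularity is assumed.
Theorem~\ref{t.main} says that the critical weights are exactly the functions $W_h$
for which the kernel $h(x)^{1/q}h(y)^{1/p}k(x,y)$ is recurrent, and that the Hardy
weights are exactly their minorants. In particular, every critical weight has a
ground state $h$ and an exact ground state representation.

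Our \emph{second goal} is the theory for homogeneous kernels in $\R^d$.
Theorem~\ref{t.power} contains the two main theorems of \cite{BDS} as the case
$d=1$, and shows that the condition $\beta=\alpha-d$ is also necessary for
criticality. Theorem~\ref{t.test} gives an integral test for nonhomogeneous $h$.
Theorem~\ref{t.balance} implies that, for interacting half-lines, the weights of
\cite{BDS} are the only critical ones of degree $-\alpha$. It also balances critical
weights in $\R^d$ under a gap condition.

Our \emph{third goal} is to show that balancing can fail without such a condition.
It fails for the Servadei--Valdinoci form, which is the motivating example of
\cite{BDS}. For the half-space in $\R^d$ and $p=2$, the weight $D|x|^{-\alpha}$ with
the sharp constant $D$ is critical if $d\le3$. If $d\ge5$, then
$D=\Gamma(\alpha)\sin(\pi\alpha/2)/\pi$ and the weight is not critical.
Theorem~\ref{t.SV} gives the corresponding ranges for every $p$. At most two
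dimensions remain undecided for each $p$.

Let us indicate what is borrowed. For $p=2$, statements like Theorem~\ref{t.main}
belong to the Agmon--Allegretto--Piepenbrink and criticality theories. The closest
works are Keller, Pinchover, and Pogorzelski \cite{KPP} on graphs, Takeda and Uemura
\cite{TU} on Schr\"odinger forms, and Schmidt \cite{Sch} on closed forms with the
first Beurling--Deny criterion. Nonlinear energies other than \eqref{e.form} are
treated by Fischer \cite{Fis} and by Schmidt and Zimmermann \cite{SZ}. The case
$p\ne2$ does not follow by comparison with the quadratic form, because the comparison
loses constants. Our proof uses no semigroup, Harnack inequality, or compact
embedding. It constructs $h$ from the convexity of $\E_p$ in the variable $|u|^p$.
This is a form of hidden convexity, for which see Brasco and Franzina \cite{BF}.
Lemma~\ref{l.null} adapts a separation argument of Yan \cite{Yan}. The algebra and
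the truncation in Subsection~\ref{ss.gsr} follow \cite{BDS}; see also \cite{KL} and
Frank and Seiringer \cite{FS}. For local operators, reduction to the sphere is used
by Devyver, Pinchover, and Psaradakis \cite{DPP}, and a spectral gap is a well-known
source of ground states; see Lamberti and Pinchover \cite{LP}. The dependence on $d$
in Theorem~\ref{t.SV} is related to the loss of principal eigenfunctions of nonlocal
dispersal operators studied by Coville \cite{Cov}.

Section~\ref{s.pre} fixes the notation. The results are stated in
Section~\ref{s.main} and proved in Section~\ref{s.proofs}. Section~\ref{s.ex}
contains the examples.

\section{Preliminaries}\label{s.pre}

Sets and functions are Borel. We write $\lesssim$ and $\approx$ for one-sided and
two-sided bounds up to a constant factor. Let $X$ be a locally compact separable
metric space with a nonzero Radon measure $dx$. Let $k:X\times X\to[0,\infty)$ be
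symmetric and satisfy
\begin{equation}\label{e.levy}
\int_K\int_X\big(1\wedge\dist(x,y)^2\big)k(x,y)\,dy\,dx<\infty
\quad\text{for all compact }K\subset X .
\end{equation}
We put $dJ:=k(x,y)\,dx\,dy$. The kernel is \emph{irreducible} if $J(A\times A^c)=0$
implies that $A$ or $A^c$ is a null set.

\begin{definition}
A real function $w\in L^1_{\rm loc}(X)$ is a Hardy weight if
$\E_p[u]\ge\int|u|^pw\,dx$ for all $u\in C_c(X)$. It is critical if, in addition,
every Hardy weight $w'\ge w$ equals $w$ a.e.
\end{definition}

This is the definition used in \cite{BDS}; weights may change sign. Let
$F_p(a,b):=|b|^p-|a|^p-pa^{\langle p-1\rangle}(b-a)\ge0$. For $h:X\to(0,\infty)$ we set
\begin{align*}
\RR_h[u]&:=\frac1p\int F_p\Big(\frac{u(x)}{h(x)^{1/p}},\frac{u(y)}{h(y)^{1/p}}\Big)
h(x)^{1/q}h(y)^{1/p}\,dJ,\\
\NN_h[f]&:=\int\big(f(x)-f(y)\big)^2h(x)^{1/q}h(y)^{1/p}\,dJ .
\end{align*}

We work mostly in the variable $\rho=|u|^p$. For $a,b\ge0$ and $t>0$, let
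\begin{gather*}
G(a,b):=a^{1/p}b^{1/q}+a^{1/q}b^{1/p},\qquad
\psi(t):=\tfrac1q t^{1/p}+\tfrac1p t^{1/q},\\
B_t(a,b):=\psi(t)a+\psi(1/t)b-G(a,b).
\end{gather*}
The function $G$ is concave and homogeneous of degree one, hence superadditive. For
$h_1,h_2>0$ and $f_1,f_2\ge0$, expanding $F_p$ gives
\begin{equation}\label{e.BF}
\begin{split}
B_{h_2/h_1}(h_1f_1^2,h_2f_2^2)
&=\tfrac1pF_p(f_1^{2/p},f_2^{2/p})h_1^{1/q}h_2^{1/p}
+\tfrac1pF_p(f_2^{2/p},f_1^{2/p})h_2^{1/q}h_1^{1/p}\\
&\approx(f_1-f_2)^2G(h_1,h_2),
\end{split}
\end{equation}
with constants depending only on $p$. Here we used the standard estimate
$F_p(a,b)\approx(a^{p/2}-b^{p/2})^2$, $a,b\ge0$. It holds because both sides are
continuous, homogeneous of degree $p$, positive for $a\neq b$, and vanish exactly to
second order at $a=b>0$. Thus $B_t$ is convex and nonnegative, and $B_t(a,b)=0$ if and
only if $b=ta$.

For $\rho\ge0$ we write $\hat\rho:=(\rho(x),\rho(y))$ and
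\[
E(\rho):=\E_p[\rho^{1/p}]=\frac12\int B_1(\hat\rho)\,dJ,\qquad
E_h(\rho):=\RR_h[\rho^{1/p}]=\frac12\int B_{h(y)/h(x)}(\hat\rho)\,dJ .
\]
By \eqref{e.BF},
\begin{equation}\label{e.comp}
E_h(hf^2)\approx\NN_h[f]\quad\text{and}\quad E(f^2)\approx\NN_1[f],\qquad f\ge0 .
\end{equation}
For real $u$ and $\rho=|u|^p$, symmetrizing the integrands gives
\begin{equation}\label{e.sign}
\E_p[u]=E(\rho)+I,\qquad \RR_h[u]=E_h(\rho)+I,\qquad
I:=\int_{\{u(x)u(y)<0\}}G(\hat\rho)\,dJ .
\end{equation}
Let $\DD:=\{\rho\in C_c(X):\rho\ge0,\ E(\rho)<\infty\}$. This is a convex cone. By
\eqref{e.levy} and \eqref{e.comp}, it contains the squares of compactly supported
Lipschitz functions. By \eqref{e.sign}, $w\in L^1_{\rm loc}(X)$ is a Hardy weight if
and only if the convex, positively homogeneous functional
\[
Q_w(\rho):=E(\rho)-\int\rho w\,dx
\]
is nonnegative on $\DD$. Finally, with $a_h(x,y):=1-\psi(h(y)/h(x))$, we have
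\begin{equation}\label{e.point}
B_1(\hat\rho)=B_{h(y)/h(x)}(\hat\rho)+A_h\rho,\qquad
A_h\rho:=a_h(x,y)\rho(x)+a_h(y,x)\rho(y).
\end{equation}

\begin{definition}
A function $h:X\to(0,\infty)$ is admissible if there is $W_h\in L^1_{\rm loc}(X)$ such
that, for every $\rho\in\DD$,
\begin{equation}\label{e.weak}
A_h\rho\in L^1(J)\quad\text{and}\quad\frac12\int A_h\rho\,dJ=\int\rho\,W_h\,dx .
\end{equation}
A function $h:X\to(0,\infty)$ is recurrent if there are $f_n\ge0$ such that
\[
hf_n^2\in C_c(X),\qquad\liminf_{n\to\infty}f_n\ge1\ \text{ a.e.},\qquad\NN_h[f_n]\to0 .
\]
\end{definition}

Condition \eqref{e.weak} determines $W_h$ a.e. It is the weak form of
\eqref{e.formal}, which reads $W_h(x)=\mathrm{p.v.}\int a_h(x,y)k(x,y)\,dy$. If $h$ is
continuous, then $f_n$ can be replaced by $f_n\wedge1$, and we get the usual recurrence
criterion for the quadratic form $\NN_h$. Neither notion changes if $h$ is modified on
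a null set.

\section{Main results}\label{s.main}

\begin{theorem}\label{t.main}
Let $k$ be a symmetric kernel satisfying \eqref{e.levy}.
\begin{enumerate}
\item[(a)] If $h$ is admissible, then
\begin{equation}\label{e.gsr}
\E_p[u]=\int|u|^p\,W_h\,dx+\RR_h[u]
\end{equation}
for all $u\in C_c(X)$. The Hardy weight $W_h$ is critical if and only if $h$ is
recurrent.
\item[(b)] Every critical Hardy weight equals $W_h$ for some admissible recurrent $h$.
If $k$ is irreducible, then $h$ is unique a.e.\ up to a constant factor.
\item[(c)] A function $w\in L^1_{\rm loc}(X)$ is a Hardy weight if and only if
$w\le W_h$ a.e.\ for some admissible recurrent $h$.
\end{enumerate}
\end{theorem}

So for irreducible $k$, the map $h\mapsto W_h$ is a bijection from the admissible
recurrent functions, modulo constant factors, onto the critical Hardy weights.

\subsection{Homogeneous kernels}
For the rest of this section, $d\ge1$ and $0<\alpha<2$. Let $\Sigma\subset\Sd$ be a
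compact set of positive surface measure $d\theta$ (the counting measure if $d=1$). We
take the cone $X:=\{r\theta:r>0,\ \theta\in\Sigma\}$ with the Lebesgue measure. The main
case is $X=\R^d\setminus\{0\}$. Let $K_\alpha$ be the class of symmetric kernels on $X$
such that
\[
k(rx,ry)=r^{-d-\alpha}k(x,y)\quad(r>0),\qquad k(x,y)\lesssim|x-y|^{-d-\alpha}.
\]
They satisfy \eqref{e.levy}. For $0<\eps\le1/4$, let
$k_\eps(x,y):=k(x,y)\one_{|x-y|>\eps(|x|\vee|y|)}$.

\begin{theorem}\label{t.power}
Let $k\in K_\alpha$ and $h(x)=|x|^\beta s(x/|x|)$, where $s:\Sigma\to(0,\infty)$ and
$\beta/p,\beta/q\in(-d,\alpha)$. Assume one of the following:
\begin{enumerate}
\item[(H1)] $d=1$;
\item[(H2)] $\alpha<1$ and $s$ is Lipschitz;
\item[(H3)] $\Sigma=\Sd$, $s\in C^2$, and
$|k(\theta,\theta+z)-k(\theta,\theta-z)|\lesssim|z|^{1-d-\alpha}$ for $|\theta|=1$,
$0<|z|<1/2$.
\end{enumerate}
Then $h$ is admissible, $|W_h(x)|\lesssim|x|^{-\alpha}$,
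\[
W_h(r\theta)=r^{-\alpha}\lim_{\eps\to0}\int_Xa_h(\theta,y)k_\eps(\theta,y)\,dy,
\]
and \eqref{e.gsr} holds for all $u\in L^p(X,|x|^{-\alpha}dx)$. Unless $k=0$ a.e., the
weight $W_h$ is critical if and only if $\beta=\alpha-d$.
\end{theorem}

The value $\beta=\alpha-d$ always lies in the allowed range. The role of (H1)--(H3) is
to make the principal value converge. The remaining results need no regularity of $k$.

\begin{theorem}\label{t.test}
Let $k\in K_\alpha$ not vanish a.e. Let $g:\R\to(0,\infty)$ be continuous, with
$g(t+\tau)\lesssim(1+|\tau|)^Ng(t)$ for some $N\ge0$ and all $t,\tau\in\R$. A continuous
function $h\approx|x|^{\alpha-d}g(\log|x|)$ is recurrent if and only if
\begin{equation}\label{e.test}
\int_{-\infty}^0\frac{dt}{g(t)}=\int_0^\infty\frac{dt}{g(t)}=\infty .
\end{equation}
\end{theorem}

\subsection{Improved and balanced Hardy inequalities}
For $\sigma:\Sigma\to[0,\infty)$ and $u\in L^p(X,|x|^{-\alpha}dx)$, let
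\begin{align*}
\Sf(\sigma)&:=\frac12\int_\Sigma\int_X
B_1\big(\sigma(\theta),|y|^{\alpha-d}\sigma(y/|y|)\big)k(\theta,y)\,dy\,d\theta,\\
\sigma_u(\theta)&:=\int_0^\infty|u(r\theta)|^pr^{d-\alpha-1}\,dr .
\end{align*}

\begin{proposition}\label{p.improved}
If $k\in K_\alpha$ and $u\in L^p(X,|x|^{-\alpha}dx)$, then $\E_p[u]\ge\Sf(\sigma_u)$.
For every continuous $\sigma\ge0$,
\[
\inf\{\E_p[u]:u\in C_c(X),\ \sigma_u=\sigma\}=\Sf(\sigma).
\]
\end{proposition}

For $d=1$, the first assertion is the improved Hardy inequality of \cite{BDS}. The second
shows that it is the best possible bound in terms of $\sigma_u$. For
$V\in L^\infty(\Sigma)$, we put
\begin{align*}
\lambda(V)&:=\inf\Big\{\Sf(\sigma)-\int_\Sigma V\sigma\,d\theta:
\ 0\le\sigma\in C(\Sigma),\ \int_\Sigma\sigma\,d\theta=1\Big\},\\
\lambda_*(V)&:=\sup_{\eps}\ \essinf_{\theta\in\Sigma}
\big(\kappa_\eps(\theta)-V(\theta)\big),\qquad
\kappa_\eps(\theta):=\int_Xk_\eps(\theta,y)\,dy .
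\end{align*}

\begin{theorem}\label{t.balance}
Let $k\in K_\alpha$ be irreducible and $V\in L^\infty(\Sigma)$.
\begin{enumerate}
\item[(a)] Every critical Hardy weight that is homogeneous of degree $-\alpha$ equals
$W_h$, where $h(x)=|x|^{\alpha-d}s(x/|x|)$ for some $s:\Sigma\to(0,\infty)$.
\item[(b)] The number $\lambda(V)$ is finite, and $(V(x/|x|)+\lambda)|x|^{-\alpha}$ is a
Hardy weight if and only if $\lambda\le\lambda(V)$.
\item[(c)] If $d=1$ or $\lambda(V)<\lambda_*(V)$, then
$(V(x/|x|)+\lambda(V))|x|^{-\alpha}$ is critical.
\item[(d)] Let $\alpha\ne d$. If $d=1$ or $\lambda_*(0)>0$, then $\lambda(0)>0$.
\end{enumerate}
\end{theorem}

For example, if $k\approx|x-y|^{-d-\alpha}$ on $\R^d\setminus\{0\}$, then
$\lambda_*(V)=\infty$, so (c) applies to every bounded $V$.

On $\R\setminus\{0\}$, our irreducibility agrees with that of \cite{BDS}, which asks that
$k(-1,t)>0$ for a set of $t>0$ of positive measure. This condition is clearly necessary.
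If it holds and $J(A\times A^c)=0$, then for almost every such $t$ we have
$\one_A(-r)=\one_A(rt)$ for a.e.\ $r>0$. By Steinhaus' theorem, $A\cap(0,\infty)$ is then
invariant under all dilations up to null sets, and so $A$ or $A^c$ is null. Hence, by (a),
the one-parameter family of \cite{BDS} contains every critical weight of degree $-\alpha$.

\section{Proofs}\label{s.proofs}

\subsection{Ground state representation}\label{ss.gsr}

\begin{lemma}\label{l.gsr}
If $h$ is admissible, then \eqref{e.gsr} holds for all $u\in C_c(X)$.
\end{lemma}

\begin{proof}
By \eqref{e.sign}, we must show that $E(\rho)=\int\rho W_h\,dx+E_h(\rho)$ for
$0\le\rho\in C_c(X)$. For $\rho\in\DD$, this follows from \eqref{e.point} and
\eqref{e.weak}. It remains to check that $E_h(\rho)<\infty$ implies $E(\rho)<\infty$.

For $t\ge1$, \eqref{e.BF} gives $(\sqrt a-\sqrt{b/t})^2\lesssim B_t(a,b)$. Also,
$|\sqrt a-\sqrt b|\le|\sqrt a-\sqrt{b/t}|+\sqrt b\,(1-\sqrt{1/t})$. Since
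$B_t(a,b)=B_{1/t}(b,a)$, we get
\[
B_1(a,b)\lesssim B_t(a,b)+(a\vee b)B_t(1,1),\qquad t>0 .
\]
Let $K$ be the support of $\rho$, let $K'$ be a compact neighborhood of $K$, and let
$\chi\in\DD$ equal $1$ on $K'$. Using the last estimate on $K'\times K'$, we obtain
\[
E(\rho)\lesssim E_h(\rho)+\|\rho\|_\infty\Big(E_h(\chi)+J\big(K\times(X\setminus K')\big)\Big).
\]
The expression in the large parentheses is finite by the first case and \eqref{e.levy}.
\end{proof}

\begin{lemma}\label{l.power}
All the assertions of Theorem~\ref{t.power} that precede the one on criticality hold.
\end{lemma}

\begin{proof}
We have $k_\eps\le C_\eps(|x|\vee|y|)^{-d-\alpha}$ and $s\approx1$. By the assumption on
$\beta$, $\int|a_h(x,y)|k_\eps(x,y)\,dy\le C'_\eps|x|^{-\alpha}$. Let
$u\in L^p(X,|x|^{-\alpha}dx)$. By \eqref{e.sign}, \eqref{e.point}, and Fubini's theorem,
\eqref{e.gsr} holds for the kernel $k_\eps$ with the weight $|x|^{-\alpha}V_\eps(x/|x|)$,
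where $V_\eps(\theta):=\int a_h(\theta,y)k_\eps(\theta,y)\,dy$.

We claim that $V_\eps$ converges uniformly as $\eps\to0$. Only the region $|y-\theta|<1/2$
is affected by $\eps$. Under (H1), let $\gamma\in\{\beta/p,\beta/q\}$. As in \cite{BDS},
the substitution $t\mapsto1/t$ on $(1,\infty)$ gives
\[
\int_0^\infty(1-t^\gamma)k_\eps(\theta,t\theta)\,dt
=\int_0^{1-\eps}(1-t^\gamma)(1-t^{\alpha-1-\gamma})k(\theta,t\theta)\,dt,
\]
and the last integrand is $O((1-t)^{1-\alpha})$ near $1$. Under (H2),
$|a_h(\theta,y)|\lesssim|y-\theta|$ near $\theta$, which suffices because $\alpha<1$.
Under (H3), $a_h(\theta,\theta+z)=v_\theta\cdot z+O(|z|^2)$ uniformly in $\theta$, with
$v_\theta$ bounded. Replacing our truncation by $|z|>\eps$ changes the domain only within
the shell $\eps<|z|\le\eps/(1-\eps)$, so it changes the integral by $O(\eps^{2-\alpha})$.
After pairing $z$ with $-z$, the integrand is $O(|z|^{2-d-\alpha})$. This proves the claim.

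Monotone convergence in $\E_p$ and $\RR_h$ now gives \eqref{e.gsr} for $k$. In particular,
$E_h<\infty$ on $\DD$, and \eqref{e.weak} follows from \eqref{e.point}.
\end{proof}

\subsection{Criticality}
In this subsection, $X$ and $k$ are as in Section~\ref{s.pre}. We fix a probability measure
$d\mu=m(x)\,dx$ with $m>0$.

\begin{lemma}\label{l.max}
Every Hardy weight is majorized by a critical one.
\end{lemma}

\begin{proof}
Let $M(w):=\int\arctan w\,d\mu$. Starting from a Hardy weight $w_0$, choose Hardy weights
$w_{n+1}\ge w_n$ such that $M(w')\le M(w_{n+1})+2^{-n}$ for every Hardy weight $w'\ge w_n$.
Let $w:=\sup_nw_n$. By monotone convergence, $\int\rho w\,dx\le E(\rho)$ for $\rho\in\DD$.
So $w$ is locally integrable and is a Hardy weight. If $w'\ge w$ is a Hardy weight, then
$M(w')\le M(w)+2^{-n}$ for all $n$, whence $w'=w$ a.e.
\end{proof}

\begin{lemma}\label{l.null}
If $w$ is critical, then there are $\rho_n\in\DD$ such that $\sum_nQ_w(\rho_n)<\infty$ and
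$\rho_n\to\infty$ a.e.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the set of all $f\in L^1(\mu)$ such that $f\le\rho$ a.e.\ for some
$\rho\in\DD$ with $Q_w(\rho)\le1$. It is convex and contains the nonpositive functions of
$L^1(\mu)$. We claim that its closure contains every constant $c>0$. If not, the
Hahn--Banach theorem gives $\zeta\in L^\infty(\mu)$ with
\[
\sup_{f\in\mathcal C}\int f\zeta\,d\mu<c\int\zeta\,d\mu=:c' .
\]
Then $\zeta\ge0$ and $c'>0$, so $\zeta\ne0$. Taking $f=\rho/(Q_w(\rho)+\delta)$ and letting
$\delta\downarrow0$, we get $\int\rho\zeta\,d\mu\le c'Q_w(\rho)$ for $\rho\in\DD$. Thus
$w+\zeta m/c'$ is a Hardy weight, which contradicts criticality.

By the claim with $c=2\cdot4^n$, there is $\tilde\rho_n\in\DD$ with $Q_w(\tilde\rho_n)\le1$
and $\mu(\tilde\rho_n<4^n)\le4^{-n}$. By the Borel--Cantelli lemma, we may take
$\rho_n:=2^{-n}\tilde\rho_n$.
\end{proof}

The next lemma is the main step. It rests on the following identity. If
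$z_1,\dots,z_N\in[0,\infty)^2$ and $z_1+\dots+z_N=(a,ta)$ with $a,t>0$, then
\begin{equation}\label{e.defect}
G\Big(\sum_nz_n\Big)-\sum_nG(z_n)=\sum_nB_t(z_n).
\end{equation}
Indeed, $B_t+G$ is linear and $B_t(a,ta)=0$. We also use that, for fixed $t>0$,
\begin{equation}\label{e.ratio}
a_n\to\infty\ \text{ and }\ B_t(a_n,b_n)\to0\qquad\text{imply}\qquad b_n/a_n\to t .
\end{equation}
This is so because $B_t(1,b_n/a_n)\to0$ and $t$ is the only zero of the nonnegative convex
function $B_t(1,\cdot)$.

\begin{lemma}\label{l.ground}
Let $w$ be a Hardy weight. Assume that $\rho_n\in\DD$, $\sum_nQ_w(\rho_n)<\infty$, and
$\rho_n\to\infty$ a.e. Then there is an admissible $h$ such that $W_h=w$ and
\begin{equation}\label{e.limit}
\frac{\rho_n(y)}{\rho_n(x)}\to\frac{h(y)}{h(x)}\qquad\text{for $J$-a.e. }(x,y).
\end{equation}
\end{lemma}

\begin{proof}
Write $Q:=Q_w$ and $X_0:=\{x:\rho_n(x)\to\infty\}$. The measure $J$ is concentrated on
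$X_0\times X_0$.

\emph{Step 1: the ratios converge.} Let $S_N:=\rho_1+\dots+\rho_N$ and
$\Delta_N:=G(\hat S_N)-\sum_{n\le N}G(\hat\rho_n)$. By superadditivity,
$0\le\Delta_N\le\Delta_{N+1}$. Since the linear terms cancel and $Q(S_N)\ge0$,
\[
\frac12\int\Delta_N\,dJ=\sum_{n\le N}Q(\rho_n)-Q(S_N)\le\sum_{n=1}^\infty Q(\rho_n).
\]
Hence $\sup_N\Delta_N<\infty$ $J$-a.e. Fix a point $(x,y)\in X_0\times X_0$ where this
holds. For large $N$, the number $t_N:=S_N(y)/S_N(x)$ lies in $(0,\infty)$, and
\eqref{e.defect} gives
\[
\sum_{n\le N}B_{t_N}(\hat\rho_n)=\Delta_N .
\]
Fix one $n$ with $\rho_n(x),\rho_n(y)>0$. Then $B_t(\hat\rho_n)\to\infty$ as $t\to0$ and as
$t\to\infty$. Therefore $(t_N)$ has a limit point $t\in(0,\infty)$. By Fatou's lemma,
$\sum_nB_t(\hat\rho_n)<\infty$. By \eqref{e.ratio}, $\rho_n(y)/\rho_n(x)\to t$.

\emph{Step 2: construction of $h$.} For $x,y\in X_0$, write $x\sim y$ if
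$\rho_n(y)/\rho_n(x)$ has a limit in $(0,\infty)$. This is a Borel equivalence relation. At
most countably many classes $X_1,X_2,\dots$ have positive measure. By Step 1 and Fubini's
theorem, for a.e.\ $x$ the function $k(x,\cdot)$ vanishes a.e.\ outside the class of $x$.
If this class is null, then $k(x,\cdot)=0$ a.e. So $J$ is concentrated on
$\bigcup_{i\ge1}X_i\times X_i$. Choose $x_i\in X_i$. Put $h:=\lim_n\rho_n/\rho_n(x_i)$ on
$X_i$, $i\ge1$, and $h:=1$ elsewhere. Then \eqref{e.limit} holds.

\emph{Step 3: $E_h\le Q$ on $\DD$.} Let $\phi\in\DD$. Since $\phi$ is bounded,
\[
\tau_n:=\frac{\rho_n(y)+\phi(y)}{\rho_n(x)+\phi(x)}\to\frac{h(y)}{h(x)}\qquad J\text{-a.e.}
\]
The function $\Delta'_n:=G(\hat\rho_n+\hat\phi)-G(\hat\rho_n)-G(\hat\phi)$ is nonnegative.
By \eqref{e.defect}, $\Delta'_n\ge B_{\tau_n}(\hat\phi)$ whenever $\rho_n(x),\rho_n(y)>0$.
By Fatou's lemma,
\[
E_h(\phi)\le\liminf_n\frac12\int\Delta_n'\,dJ
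=\liminf_n\big(Q(\rho_n)+Q(\phi)-Q(\rho_n+\phi)\big)\le Q(\phi).
\]

\emph{Step 4: $E_h=Q$ on $\DD$.} By Step 3 and \eqref{e.point}, $A_h\phi\in L^1(J)$ for
$\phi\in\DD$, and
\[
\ell(\phi):=Q(\phi)-E_h(\phi)=\frac12\int A_h\phi\,dJ-\int\phi w\,dx
\]
is nonnegative and additive on $\DD$. Fix $\phi\in\DD$ and let $\phi_n:=\phi\wedge\rho_n$.
The functions $a\wedge b$ and $\sqrt{2a^2-(a\wedge b)^2}$ are Lipschitz on $[0,\infty)^2$.
Composing them with $(\sqrt{\rho_n},\sqrt\phi)$ and using \eqref{e.comp}, we see that
$\phi_n$ and $2\rho_n-\phi_n$ belong to $\DD$. Hence
\[
\ell(\phi_n)\le\ell(\phi_n)+\ell(2\rho_n-\phi_n)=2\ell(\rho_n)\le2Q(\rho_n).
\]
Each of the two terms of $G(a,b)$ is an increasing function of $a$ times an increasing
function of $b$. So $G(z\wedge z')+G(z\vee z')\ge G(z)+G(z')$, where the minimum and maximum
are taken coordinatewise. It follows that $B_t(z\wedge z')\le B_t(z)+B_t(z')$, and so
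\[
E_h(\phi_n)\le E_h(\phi)+E_h(\rho_n)\le E_h(\phi)+Q(\rho_n).
\]
Adding the two estimates gives $Q(\phi_n)\le E_h(\phi)+3Q(\rho_n)$. Now $\phi_n\to\phi$
a.e.\ and $\phi_n\le\phi$. By Fatou's lemma for $E(\phi_n)$ and dominated convergence for
$\int\phi_nw\,dx$, we get $Q(\phi)\le E_h(\phi)$. Thus $\ell=0$, which is \eqref{e.weak}
with $W_h=w$.
\end{proof}

\subsection*{Proof of Theorem~\ref{t.main}}
(a) The identity is Lemma~\ref{l.gsr}. Let $h$ be recurrent, with $f_n$ as in the
definition, and let $w\ge W_h$ be a Hardy weight. By Fatou's lemma, \eqref{e.gsr} for
$u=(hf_n^2)^{1/p}$, and \eqref{e.comp},
\[
\int(w-W_h)h\,dx\le\liminf_n\int(w-W_h)hf_n^2\,dx\le\liminf_nE_h(hf_n^2)=0 .
\]
So $W_h$ is critical. Conversely, let $w=W_h$ be critical and take $\rho_n$ from
Lemma~\ref{l.null}. Then $f_n:=\sqrt{\rho_n/h}\to\infty$ a.e.\ and
$\NN_h[f_n]\approx E_h(\rho_n)=Q_w(\rho_n)\to0$.

(b) Let $w$ be critical. Lemmas~\ref{l.null} and~\ref{l.ground} give an admissible $h$ with
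$W_h=w$, and $h$ is recurrent by (a). Suppose that also $W_{h'}=w$. Then
$\sum_nE_{h'}(\rho_n)=\sum_nQ_w(\rho_n)<\infty$, so $B_{h'(y)/h'(x)}(\hat\rho_n)\to0$
$J$-a.e. By \eqref{e.ratio} and \eqref{e.limit}, $(h'/h)(x)=(h'/h)(y)$ $J$-a.e. Thus every
set $A=\{h'/h>c\}$ satisfies $J(A\times A^c)=0$. If $k$ is irreducible, then $h'/h$ is
constant a.e.

(c) Combine Lemma~\ref{l.max} with (a) and (b).\qed

\medskip
We record a consequence for later use.

\begin{lemma}\label{l.sub}
Let $k$ be irreducible and let $w$ be a Hardy weight that is not critical. If $\rho_n\in\DD$
and $\sum_nQ_w(\rho_n)<\infty$, then $\rho_n\to0$ a.e.
\end{lemma}

\begin{proof}
By Theorem~\ref{t.main}, $w\le W_h$ for some critical $W_h$, so $\{W_h>w\}$ has positive
measure. Let $f_n:=\sqrt{\rho_n/h}$ and $A:=\{x:f_n(x)\to0\}$. We have
\[
Q_w(\rho_n)=\int(W_h-w)hf_n^2\,dx+E_h(hf_n^2),
\]
and both terms are nonnegative, hence summable in $n$. The first shows that $A$ has positive
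measure. The second shows that $f_n(x)-f_n(y)\to0$ $J$-a.e., so $J(A\times A^c)=0$. Hence
$A^c$ is null.
\end{proof}

\subsection{The integral test}
We return to cones and kernels $k\in K_\alpha$. For $H\ge0$, homogeneity gives
\begin{equation}\label{e.polar}
\int H\,dJ=\int_\Sigma\int_X\int_\R H(e^t\theta,e^ty)\,e^{(d-\alpha)t}\,dt\;
k(\theta,y)\,dy\,d\theta .
\end{equation}
We write $y=e^\tau\eta$ with $\eta\in\Sigma$. For $\gamma\in(-d,\alpha)$ and $N\ge0$,
\begin{equation}\label{e.moment}
\int_{\R^d}\tau^2(1+|\tau|)^N|y|^\gamma|\theta-y|^{-d-\alpha}\,dy<\infty,
\end{equation}
and the value does not depend on $\theta\in\Sd$. We use this for $\gamma=(\alpha-d)/p$ and
$\gamma=(\alpha-d)/q$.

\begin{lemma}\label{l.nec}
Let $k\in K_\alpha$ not vanish a.e. Let $s:\Sigma\to(0,\infty)$, and let
$g:\R\to(0,\infty)$ satisfy $g(t+\tau)\lesssim e^{N|\tau|}g(t)$ for some $N\ge0$. If $h$ is
recurrent and $h(x)\ge|x|^{\alpha-d}g(\log|x|)s(x/|x|)$, then \eqref{e.test} holds. In
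particular, $|x|^\beta s(x/|x|)$ can be recurrent only for $\beta=\alpha-d$.
\end{lemma}

\begin{proof}
Let $f\ge0$ and $hf^2\in C_c(X)$. Write $f(t,\theta):=f(e^t\theta)$. By \eqref{e.polar},
\[
\NN_h[f]\ge\int_{\Sigma\times\Sigma\times\R}\int_\R
\big(f(t,\theta)-f(t+\tau,\eta)\big)^2g(t)\,dt\;j(\theta,\eta,\tau)\,d\theta\,d\eta\,d\tau,
\]
where $j$ is $k(\theta,e^\tau\eta)$ times a strictly positive function that does not depend
on $f$. Choose a set $Z$ of finite positive measure on which $j$ is bounded away from zero.
Translation is continuous in $L^1$, so for some $\delta>0$ the set
\[
Z':=\{(\theta,\eta,\tau)\in Z:(\theta,\eta,\tau-\delta)\in Z\}
\]
has positive measure. Let $\omega(\theta)$ be the measure of its section at $\theta$. We have
\[
\big(f(t,\theta)-f(t+\delta,\theta)\big)^2\le
2\big(f(t,\theta)-f(t+\tau,\eta)\big)^2+2\big(f(t+\delta,\theta)-f(t+\tau,\eta)\big)^2 .
\]
Multiply by $g(t)\approx g(t+\delta)$ and integrate over $\R\times Z'$. In the last term, use
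$t+\delta$ and $\tau-\delta$ as new variables. This gives
\[
\int_\Sigma\omega(\theta)\int_\R\big(f(t,\theta)-f(t+\delta,\theta)\big)^2g(t)\,dt\,d\theta
\lesssim\NN_h[f].
\]
Suppose that $\int_0^\infty dt/g<\infty$. Then $\sum_{i\ge0}1/g(t+i\delta)$ is bounded for
$t\in[0,\delta]$. Since $f(t,\theta)=0$ for large $t$, telescoping and the Cauchy--Schwarz
inequality give, for $t\in[0,\delta]$,
\[
f(t,\theta)^2\lesssim\sum_{i\ge0}
\big(f(t+i\delta,\theta)-f(t+i\delta+\delta,\theta)\big)^2g(t+i\delta).
\]
Therefore $\int_\Sigma\omega(\theta)\int_0^\delta f(t,\theta)^2\,dt\,d\theta\lesssim\NN_h[f]$.
By Fatou's lemma, this contradicts recurrence. The integral over $(-\infty,0)$ is treated in
the same way. For the last assertion, take $g(t)=e^{(\beta-\alpha+d)t}$.
\end{proof}

\subsection*{Proof of Theorems~\ref{t.test} and~\ref{t.power}}
The necessity of \eqref{e.test} follows from Lemma~\ref{l.nec}. Assume \eqref{e.test} and let
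\[
\Lambda(t):=\int_0^t\frac{dv}{g(v)},\qquad f_n(t):=\Big(1-\frac{|\Lambda(t)|}{n}\Big)_+ .
\]
Then $f_n\in C_c(\R)$, $f_n\to1$, and $\int(f_n')^2g\,dt=2/n$. Furthermore,
\[
\big(f_n(t)-f_n(t+\tau)\big)^2g(t)^{1/q}g(t+\tau)^{1/p}
\lesssim\tau^2(1+|\tau|)^N\int_0^1\big((f_n')^2g\big)(t+v\tau)\,dv .
\]
By \eqref{e.polar} and \eqref{e.moment}, $\NN_h[f_n(\log|\cdot|)]\lesssim1/n$. Since $h$ is
continuous and $\Sigma$ is compact, $h$ is recurrent. This proves Theorem~\ref{t.test}.

In the setting of Theorem~\ref{t.power}, the case $g=1$ and Lemma~\ref{l.nec} show that $h$ is
recurrent exactly when $\beta=\alpha-d$. Lemma~\ref{l.power} and Theorem~\ref{t.main}(a)
complete the proof.\qed

\subsection{Improving and balancing}

\subsection*{Proof of Proposition~\ref{p.improved}}
Let $\rho=|u|^p$ and apply \eqref{e.polar} to $B_1(\hat\rho)$. We have
$\int_\R\rho(e^ty)e^{(d-\alpha)t}\,dt=|y|^{\alpha-d}\sigma_u(\eta)$. By H\"older's inequality,
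$\int G(f_1,f_2)\le G(\int f_1,\int f_2)$ for $f_1,f_2\ge0$. Applying this to the integral in
$t$, we get $\E_p[u]\ge E(\rho)\ge\Sf(\sigma_u)$.

Next let $\rho(x)=|x|^{\alpha-d}f(\log|x|)^2\sigma(x/|x|)$, where $0\le f\in C_c(\R)$ is
Lipschitz. We claim that
\begin{equation}\label{e.product}
E(\rho)\le\|f\|_2^2\,\Sf(\sigma)+C\|f'\|_2^2\,\|\sigma\|_1,
\end{equation}
with $C$ independent of $f$ and $\sigma$. Put $a=\sigma(\theta)$ and
$b=|y|^{\alpha-d}\sigma(\eta)$. If $ab>0$, then $B_1-B_{b/a}$ is linear and $B_{b/a}(a,b)=0$.
So, by \eqref{e.BF}, the inner integral in \eqref{e.polar} is
\begin{align*}
\int_\R B_1\big(af(t)^2,bf(t+\tau)^2\big)\,dt
&=\|f\|_2^2B_1(a,b)+\int_\R B_{b/a}\big(af(t)^2,bf(t+\tau)^2\big)\,dt\\
&\le\|f\|_2^2B_1(a,b)+C\tau^2\|f'\|_2^2\,G(a,b).
\end{align*}
If $ab=0$, the final bound is trivial. Moreover,
\[
G(a,b)\le\big(\sigma(\theta)+\sigma(\eta)\big)\big(|y|^{(\alpha-d)/p}+|y|^{(\alpha-d)/q}\big).
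\]
Since $|\theta-e^\tau\eta|=|\eta-e^\tau\theta|$, \eqref{e.moment} yields \eqref{e.product}.
To finish, take $\|f\|_2=1$, so that $\sigma_u=\sigma$ for $u=\rho^{1/p}$, and let
$\|f'\|_2\to0$.\qed

\subsection*{Proof of Theorem~\ref{t.balance}}
(a) Write the weight as $W_h$ with $h$ recurrent. For $r>0$, the function $h(r\,\cdot)$ is
admissible, and its weight is $r^\alpha W_h(r\,\cdot)=W_h$. By uniqueness, $h(rx)=c(r)h(x)$
for a.e.\ $x$. The function $c$ is multiplicative, and it is measurable by Fubini's theorem.
So $c(r)=r^\beta$ for some $\beta$. By Fubini's theorem again, $h(x)=|x|^\beta s(x/|x|)$ a.e.
Lemma~\ref{l.nec} gives $\beta=\alpha-d$.

(b) For $u\in C_c(X)$, the function $\sigma_u$ is continuous and
\[
\int_X|u|^p\,\big(V(x/|x|)+\lambda\big)|x|^{-\alpha}\,dx=\int_\Sigma(V+\lambda)\sigma_u\,d\theta .
\]
So the equivalence follows from Proposition~\ref{p.improved}. Clearly
$\lambda(V)\ge-\|V\|_\infty$. Also $\lambda(V)<\infty$, because $\Sf(\sigma_u)<\infty$ when
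$u=\rho^{1/p}$ with $\rho\in\DD$.

(c) Denote the weight by $w$. Choose continuous $\sigma_n\ge0$ with $\|\sigma_n\|_1=1$ and
\[
\Sf(\sigma_n)-\int_\Sigma V\sigma_n\,d\theta\le\lambda(V)+4^{-n}.
\]
Let $f_n(t):=(1-2^{-n}|t|)_+$ and $\rho_n(x):=|x|^{\alpha-d}f_n(\log|x|)^2\sigma_n(x/|x|)$. By
\eqref{e.product}, $\rho_n\in\DD$ and $Q_w(\rho_n)\lesssim2^{-n}$.

Suppose that $w$ is not critical. By Lemma~\ref{l.sub}, $\sigma_n\to0$ a.e. This is impossible
for $d=1$, where $\Sigma$ is finite. For any $d$, the functions $\sigma_n^{1/p}$ and
$\sigma_n^{1/q}$ are bounded in $L^p(\Sigma)$ and $L^q(\Sigma)$, respectively, so they tend to
$0$ in $L^1(\Sigma)$. Replace $k$ by the smaller kernel $k_\eps$ in $\Sf$ and write
$B_1(a,b)=a+b-G(a,b)$. The substitution $(\theta,\eta,\tau)\mapsto(\eta,\theta,-\tau)$ shows
that $a$ and $b$ contribute equally. Since $k_\eps(\theta,y)\le C_\eps(1\vee|y|)^{-d-\alpha}$,
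we get
\[
\Sf(\sigma_n)\ge\int_\Sigma\kappa_\eps\sigma_n\,d\theta
-C'_\eps\|\sigma_n^{1/p}\|_1\|\sigma_n^{1/q}\|_1 .
\]
Letting $n\to\infty$, we obtain $\lambda(V)\ge\essinf(\kappa_\eps-V)$ for every $\eps$. So
$\lambda(V)\ge\lambda_*(V)$, contrary to the assumption.

(d) If $\lambda(0)=0$, then the zero weight is critical by (c). This weight is $W_h$ for
$h=1$, so $h=1$ is recurrent. By Lemma~\ref{l.nec}, $\alpha=d$.\qed

\section{Examples and miscellanea}\label{s.ex}

\subsection{Stable kernels}
Let $X=\R^d\setminus\{0\}$ and
\[
k(x,y)=\Omega\Big(\frac{x-y}{|x-y|}\Big)|x-y|^{-d-\alpha},
\]
where $\Omega\ge0$ is even, bounded, and not zero a.e. The kernel satisfies the condition in
(H3). So every positive $s\in C^2(\Sd)$ gives a critical weight $W_h$, with
$h=|x|^{\alpha-d}s(x/|x|)$. For the fractional Laplacian with $\alpha<d$ and $s=1$, this is
the sharp weight of \cite{BJLP}, which is therefore critical for all $p$ and $d$.

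The kernel is irreducible. Indeed, if $J(A\times A^c)=0$, then the translations that preserve
$A$ up to null sets form a subgroup of $\R^d$ of positive measure, hence all of $\R^d$. Also,
$\kappa_\eps\to\infty$ uniformly. By Theorem~\ref{t.balance}, for each bounded $V$ there is
exactly one $\lambda$ for which $(V+\lambda)|x|^{-\alpha}$ is critical.

For a nonhomogeneous example, let $h(x)=|x|^{\alpha-d}(1+\log^2|x|)^{b/2}$ with $b\in\R$.
Uniformly in $r>0$, the functions $y\mapsto h(ry)/h(r\theta)$ are bounded in $C^2$ on
$\{1/2\le|y|\le3/2\}$ and are majorized by $|y|^{\alpha-d}(1+|\log|y||)^{|b|}$. So the proof
of Lemma~\ref{l.power} shows that $h$ is admissible. By Theorems~\ref{t.main}
and~\ref{t.test}, $W_h$ is critical if and only if $b\le1$.

\subsection{Servadei--Valdinoci form}
Let $d\ge2$, $X=\R^d\setminus\{0\}$, $x=(x',x_d)$, and
\[
k(x,y)=\mathcal A_{d,\alpha}|x-y|^{-d-\alpha}\,\one_{\{x_d>0\text{ or }y_d>0\}} .
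\]
This kernel is irreducible and belongs to $K_\alpha$. Let $D:=\lambda(0)$ be the largest
constant for which $D|x|^{-\alpha}$ is a Hardy weight. We put
\[
p^*:=p\vee q,\qquad
c_\alpha:=\frac{\mathcal A_{1,\alpha}}{\alpha}=\frac{\Gamma(\alpha)\sin(\pi\alpha/2)}{\pi}.
\]

\begin{theorem}\label{t.SV}
We have $0<D\le c_\alpha$.
\begin{enumerate}
\item[(a)] If $d\le2p^*-1$, then $D<c_\alpha$ and $D|x|^{-\alpha}$ is critical.
\item[(b)] If $d\ge2p^*+1$, then $D=c_\alpha$ and $D|x|^{-\alpha}$ is not critical. In fact,
\begin{equation}\label{e.SV}
\E_p[u]\ge c_\alpha\int_{\R^d}\big(1+\one_{x_d>0}\big)\frac{|u(x)|^p}{|x|^\alpha}\,dx,
\qquad u\in C_c(X).
\end{equation}
\end{enumerate}
\end{theorem}

In any dimension $n$, let $\varphi_T(\xi):=(2\pi T)^{-n/2}e^{-|\xi|^2/(2T)}$.

\begin{lemma}\label{l.gauss}
If $2\le\gamma\le n-2$, $T>0$, and $\xi\in\R^n\setminus\{0\}$, then
\[
|\xi|^\gamma\int_{\R^n}\varphi_T(\xi-\eta)|\eta|^{-\gamma}\,d\eta\le1-e^{-|\xi|^2/(2T)} .
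\]
\end{lemma}

\begin{proof}
Let $z:=|\xi|^2/(2T)$. We use
\begin{align*}
|\eta|^{-\gamma}&=\frac1{\Gamma(\gamma/2)}\int_0^\infty a^{\gamma/2-1}e^{-a|\eta|^2}\,da,\\
\int_{\R^n}\varphi_T(\xi-\eta)e^{-a|\eta|^2}\,d\eta&=(1+2aT)^{-n/2}e^{-a|\xi|^2/(1+2aT)} .
\end{align*}
After the substitution $v=a|\xi|^2/(1+2aT)$, the left-hand side in the lemma becomes
\[
\frac1{\Gamma(\gamma/2)}\int_0^zv^{\gamma/2-1}\Big(1-\frac vz\Big)^{(n-\gamma)/2-1}e^{-v}\,dv
\le\frac1{\Gamma(\gamma/2)}\int_0^zv^{\gamma/2-1}e^{-v}\,dv .
\]
A gamma distribution with shape $\gamma/2\ge1$ stochastically dominates the exponential
distribution. So the last expression is at most $1-e^{-z}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.SV}]
Integrating first in $y'$, we find that $\int_{y_d>0}k(x,y)\,dy$ equals
$c_\alpha|x_d|^{-\alpha}$ if $x_d<0$ and is infinite otherwise. Therefore
\begin{equation}\label{e.lower}
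E(\rho)=c_\alpha\int\rho(x)|x_d|^{-\alpha}\,dx\qquad
\text{if $\rho$ is supported in }\{x_d<0\}.
\end{equation}
Concentrating $\rho$ near $(0,-1)$ gives $D\le c_\alpha$. The functions
$\theta\mapsto\int_{y_d>0}k_\eps(\theta,y)\,dy$ are lower semicontinuous, do not exceed
$\kappa_\eps$, and increase as $\eps\downarrow0$ to a limit that is at least $c_\alpha$. By
the compactness of the sphere, $\lambda_*(0)\ge c_\alpha$. By Theorem~\ref{t.balance}, $D>0$,
and $D|x|^{-\alpha}$ is critical if $D<c_\alpha$.

(a) Let $Q:=Q_w$ for $w=c_\alpha|x|^{-\alpha}$. It suffices to show that $Q$ takes a negative
value. Fix a nonzero $\rho_0\in\DD$ supported in $\{x_d>0\}$. Fix $\chi\in C_c(\{x_d<0\})$
with $0\le\chi\le1$ and $\chi=1$ near $(0,-1)$. For $a,\delta>0$, let
\[
\rho_1:=a\chi\,(|x'|^2+\delta)^{-p^*},\qquad
I_\delta:=\int\chi\,(|x'|^2+\delta)^{1-p^*}\,dx .
\]
On the support of $\chi$ we have $|x_d|^{-\alpha}-|x|^{-\alpha}\lesssim|x'|^2$, so
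\eqref{e.lower} gives $Q(\rho_1)\le CaI_\delta$. One of the exponents $1/p$, $1/q$ equals
$1-1/p^*$. Hence
\[
Q(\rho_0+\rho_1)=Q(\rho_0)+Q(\rho_1)-\int G\big(\rho_0(x),\rho_1(y)\big)\,dJ
\le Q(\rho_0)+\big(Ca-ca^{1-1/p^*}\big)I_\delta,
\]
with $c,C>0$ independent of $a$ and $\delta$. Fix $a$ so small that the coefficient of
$I_\delta$ is negative. Since $2(p^*-1)\ge d-1$, we have $I_\delta\to\infty$ as $\delta\to0$.
So $Q(\rho_0+\rho_1)<0$ for small $\delta$.

(b) Let $\nu(dT):=2^{\alpha/2}|\Gamma(-\alpha/2)|^{-1}T^{-1-\alpha/2}\,dT$. In every dimension
$n$, $\int_0^\infty\varphi_T(\xi)\,\nu(dT)=\mathcal A_{n,\alpha}|\xi|^{-n-\alpha}$. Thus
$k=\int_0^\infty k^T\nu(dT)$, where
\[
k^T(x,y):=\varphi_T(x-y)\one_{\{x_d>0\text{ or }y_d>0\}} .
\]
Let $\Phi(a):=(2\pi)^{-1/2}\int_a^\infty e^{-v^2/2}\,dv$. The case $n=1$ gives
\begin{equation}\label{e.tail}
\int_0^\infty\Phi\big(r/\sqrt T\big)\,\nu(dT)=c_\alpha r^{-\alpha},\qquad r>0 .
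\end{equation}
Take $h(x):=|x'|^{-2p^*}$, defined off a null set. The functions $h^{1/p}$ and $h^{1/q}$ are
$|x'|^{-2}$ and $|x'|^{-(2p^*-2)}$, in some order. Since $2\le2p^*-2\le d-3$,
Lemma~\ref{l.gauss} with $n=d-1$ applies to both, and
\[
\int_{\R^{d-1}}\psi\big(h(y)/h(x)\big)\varphi_T(x'-y')\,dy'\le1-e^{-|x'|^2/(2T)} .
\]
In particular, $\int|a_h(x,y)|k^T(x,y)\,dy\le2$. The integration in $y_d$ contributes the
factor $\Phi(|x_d|/\sqrt T)$ if $x_d\le0$, and the factor $1\ge2\Phi(|x_d|/\sqrt T)$ if
$x_d>0$. The function $e^{a^2/2}\Phi(a)=(2\pi)^{-1/2}\int_0^\infty e^{-av-v^2/2}\,dv$ is
decreasing. Therefore
\begin{align*}
\int a_h(x,y)k^T(x,y)\,dy
&\ge\big(1+\one_{x_d>0}\big)e^{-|x'|^2/(2T)}\,\Phi\big(|x_d|/\sqrt T\big)\\
&\ge\big(1+\one_{x_d>0}\big)\Phi\big(|x|/\sqrt T\big).
\end{align*}
Let $\rho=|u|^p$. By \eqref{e.point}, $B_1(\hat\rho)\ge A_h\rho$. So, by Fubini's theorem,
\[
\frac12\iint B_1(\hat\rho)\,k^T(x,y)\,dx\,dy
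\ge\int\big(1+\one_{x_d>0}\big)\Phi\big(|x|/\sqrt T\big)\rho(x)\,dx .
\]
Integrating against $\nu(dT)$ and using \eqref{e.sign} and \eqref{e.tail}, we get
\eqref{e.SV}. Together with $D\le c_\alpha$, this proves (b).
\end{proof}

We do not decide the criticality of $D|x|^{-\alpha}$ for $2p^*-1<d<2p^*+1$. For $p=2$, this
leaves only $d=4$.

\subsection{The discrete half-line}
Let $X=\{1,2,\dots\}$ with the counting measure and $k(x,y)=\one_{|x-y|=1}$. Every positive
$h$ is admissible, and
\[
\NN_h[f]=\sum_{n\ge1}\big(f(n+1)-f(n)\big)^2G\big(h(n),h(n+1)\big).
\]
By the series law for resistances, $h$ is recurrent if and only if
$\sum_n1/G(h(n),h(n+1))=\infty$. The Dirichlet condition $u(0)=0$ used in \cite{BGKS} adds
$|u(1)|^p$ to the form, and so adds $\one_{\{1\}}$ to each weight. By Theorem~\ref{t.main},
the critical weights of that form, signed ones included, are exactly the functions
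\eqref{e.formal} for which this series diverges. Here $h(0)=0$ and
$Lf(n)=2f(n)-f(n-1)-f(n+1)$. For $h(n)=n^\beta$, the condition is $\beta\le1$. Thus the
sufficient condition for criticality in \cite[Theorem~1.1]{BGKS} is also necessary.

\end{document}
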